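\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\Prob}{\mathcal P}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Reflectors without creases]{Reflectors without creases: generated Jacobian equations beyond the Ma--Trudinger--Wang condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reflectors, refractors and optimal transport potentials are usually constructed as envelopes. Such a solution is differentiable for all smooth positive data only if the target is convex in a suitable sense and the Ma--Trudinger--Wang condition holds. We determine what happens when the surface is not required to be an envelope. A generated Jacobian equation has a $C^1$ solution for all smooth data if and only if the target is convex in that same sense; the Ma--Trudinger--Wang condition plays no part. For a convex target we obtain exact $C^{1,\alpha}$ solutions, with $\alpha$ depending only on the dimension, for every bounded source density and every target measure bounded below by a multiple of Lebesgue measure. They can be taken uniformly close to an envelope solution, so creases can be removed with no change in the illumination. The proof combines convex integration with a fixed point argument in the space of measures.
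\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview.}
This paper is about the existence of differentiable solutions to the Jacobian equations of geometric optics and optimal transport. In these problems a scalar function $u$ on a domain $\Omega\subset\R^n$ determines a map
\[
T_u(x)=T(x,u(x),Du(x)),
\]
and $T_u$ is required to carry a given density $f$ to a given measure $\nu$ on a target $Y$:
\begin{equation}\label{GJE}\tag{GJE}
(T_u)_\#(f\,dx)=\nu .
\end{equation}
If $T_u$ is a diffeomorphism and $\nu=g\,dy$, this is the Monge--Amp\`ere type equation $|\det DT_u|=f/g(T_u)$. In optics the graph of $u$ is a mirror or a lens, $T_u(x)$ is the point reached by the ray $x$, and \eqref{GJE} prescribes the illumination. Following Trudinger \cite{Tru14}, the equation is called \emph{generated} when it comes with a family of functions $G(\cdot,y,h)$, each of which sends every ray to the single point $y$. For mirrors these are ellipsoids or paraboloids.

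The standard way to solve \eqref{GJE} is to look for an envelope of such functions, called a \emph{$G$-convex} solution \cite{KO97,Tru14}. An envelope may have creases. These matter physically, because geometric optics is unreliable near an edge, and they are the motivation for the work of Guillen and Kitagawa \cite{GK17}. Extending results of Caffarelli \cite{Caf92} and of Figalli, Kim and McCann \cite{FKM13}, they prove interior $C^{1,\alpha}$ regularity of $G$-convex solutions with densities bounded above and below. Two of their hypotheses are of a geometric nature:
\begin{enumerate}
\item[(A)] the set of slopes that send a given ray into the target is convex;
\item[(B)] $G$ satisfies a form of the Ma--Trudinger--Wang condition, known as (G3w).
\end{enumerate}
For $G$-convex solutions neither can be dropped. See \cite{Caf92,MTW05} for (A), Loeper \cite{Loe09} for (B), and Karakhanyan and Wang \cite{KW10} for the near-field reflector. Later work has accordingly gone in two directions. One assumes (B) and improves the conclusion, as in \cite{Ran23} and the recent \cite{HW26,OAI26}. The other accepts singularities and bounds their size \cite{DF15,Jha17,CLLLW26}.

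The optical problem, however, does not ask for an envelope. It asks for a surface that produces $\nu$. Condition (B) is a sign condition on the curvature of the receiving screen, among other things, and it fails in very ordinary configurations (Section \ref{sec:examples}). The counterexamples just quoted leave open whether some other surface, without creases, gives the same illumination.

We answer this question. Condition (A) is a real obstruction: if it fails, there are smooth data for which \emph{no} $C^1$ surface works (Theorem \ref{thm:necessity}). Condition (B) is not an obstruction at all: under (A) alone, \eqref{GJE} has a $C^{1,\alpha}$ solution (Theorem \ref{thm:existence}), and this solution can be taken arbitrarily close to a $G$-convex one (Theorem \ref{thm:approx}). The estimate holds on the whole support of $f$, whose shape is arbitrary. It needs only an upper bound on $f$ and a lower bound on $\nu$. For $G$-convex solutions, H\"older estimates under such one-sided bounds are known when the \emph{strict} form of (B) holds \cite{Loe09,Liu09}.

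Let us also say what is not proved. Our solutions are in general not $G$-convex, their ray maps need not be injective, and they may oscillate at all scales. Nothing new is claimed about the singular set of the $G$-convex solution. The exponent $\alpha(n)$ is small and is not claimed to be optimal, although it cannot exceed $1/n$ in this generality. We do not know whether smooth data always admit a piecewise smooth $C^1$ solution.

\subsection{Strategy: barycenters and a one-sided inequality.}
Consider the model case $T_u=Du$. If $u$ is affine on a small cube, it can be changed inside the cube so that its gradient has nearly any prescribed distribution with the same barycenter. Doing this at finer and finer scales, one can hope to build a gradient with distribution $\nu$. Two things go wrong. First, a continuous gradient must pass through transition layers, and these send mass to the wrong places. Second, compactly supported changes preserve the barycenter, so later oscillations cannot in general bring that mass back.

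We do not try to bring it back. At each step the misplaced mass is spread out, so that in the end it has a small \emph{density}. This produces, for every probability measure $\mu$ on $Y$, a function $u^\mu\in C^{1,\alpha}$ that depends continuously on $\mu$ and satisfies
\begin{equation}\label{eq:onesided}
\nu_\mu:=(T_{u^\mu})_\#(f\,dx)\le M\mu+\lambda\,\LL .
\end{equation}
Here $\LL$ is Lebesgue measure on $Y$, the constant $M$ is large, and $\lambda>0$ is as small as we wish. If $\nu\ge\lambda\LL$, then \eqref{eq:onesided} says that
\[
\mu\longmapsto\mu+\frac{\nu-\nu_\mu}{M}
\]
maps probability measures to probability measures. A fixed point solves \eqref{GJE} exactly. Since only an upper bound is needed, $f$ can be replaced by Lebesgue measure throughout the construction, and its roughness is irrelevant.

The oscillations are the laminates of convex integration and of the theory of gradient Young measures \cite{Gro86,KP91,MS03}. The first approximation is a version of the soft maximum used in entropic optimal transport \cite{Leo14}. Lewicka and Pakzad \cite{LP17} applied convex integration to the Monge--Amp\`ere equation, but with a distributional determinant, which does not prescribe the pushforward measure. For maps that are not constrained to be of the form $T_u$, H\"older solutions of the prescribed Jacobian equation were constructed by Rivi\`ere and Ye \cite{RY96}. We know of no earlier use of \eqref{eq:onesided} to pass from approximate to exact solutions.

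\subsection{Notation.}
We write $|E|$ for the Lebesgue measure of $E$, and $B(q,\rho)$ for the closed ball. The uniform probability measure on that ball is $U(q,\rho)$. The set of Borel probability measures on $Y$, with the weak topology, is $\Prob(Y)$. The remaining symbols are listed below.

\medskip
\begin{center}
\begin{tabular}{lll}
Notation & Name & Location\\ \hline
$H$, $p$, $P(x,z)$ & Dual generating function, slope, slope set & Section \ref{sec:results}\\
$T_u$ & Ray map of a mirror & Definition \ref{def:mirror}\\
$\Omega_1$ & Union of dyadic cubes covering $\spt f$ & Section \ref{sec:basic}\\
$(u,\kappa)$ & Relaxed mirror & Definition \ref{def:relaxed}\\
$\varphi$ & Hat function & Equation \eqref{eq:hat}
\end{tabular}
\end{center}

\section{Statement of main results}\label{sec:results}

\textbf{Structural assumptions.} Let $\Omega\subset\R^n$ be bounded, open and connected. Let $Y\subset\R^n$ be a nonempty compact set equal to the closure of its interior, and let $I$ be a compact interval of heights. It is convenient to work with the dual generating function $H$, defined by $G(x,y,H(x,y,z))=z$. We assume the following.
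\begin{enumerate}
\item[(I)] $H$ is $C^2$ in a neighborhood of $\overline\Omega\times Y\times I$, and $H_z<0$.
\item[(II)] On $\overline\Omega\times Y\times I$ the slope
\[
p(x,y,z):=-\frac{D_xH}{H_z}(x,y,z)=D_xG(x,y,H(x,y,z))
\]
is injective in $y$, and $\det D_yp\neq0$.
\end{enumerate}
These are the usual twist and nondegeneracy conditions. Set
\[
P(x,z):=p(x,Y,z),\qquad K_0:=\max|p|,
\]
and let $T(x,z,\cdot):P(x,z)\to Y$ be the inverse of $p(x,\cdot,z)$.

\begin{DEF}\label{def:mirror}
A \emph{mirror} is a $C^1$ function $u:\Omega\to I$ with $Du(x)\in P(x,u(x))$ for all $x$. Its \emph{ray map} is $T_u(x)=T(x,u(x),Du(x))$. A locally Lipschitz function $u:\Omega\to I$ is \emph{$G$-convex} if for every $x\in\Omega$ there is $y\in Y$ with
\begin{equation}\label{eq:support}
H(x',y,u(x'))\le H(x,y,u(x))\qquad\text{for all }x'\in\Omega .
\end{equation}
\end{DEF}

Inequality \eqref{eq:support} says that $G(\cdot,y,H(x,y,u(x)))$ touches $u$ from below at $x$. If $u$ is differentiable at $x$, it forces $Du(x)=p(x,y,u(x))$. So the ray map of a $G$-convex function is defined almost everywhere.

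For existence we fix $x_0\in\Omega$ and a height $z_0$, and add two assumptions.
\begin{enumerate}
\item[(III)] $P(x,z)$ is convex for all $(x,z)\in\Omega\times I$.
\item[(IV)] The interval $I_0:=[z_0-K_0d,\,z_0+K_0d]$ lies in the interior of $I$. Here $d<\infty$ is the supremum of the path distance in $\Omega$ from $x_0$.
\end{enumerate}
Assumption (III) is condition (A). Assumption (IV) only keeps the surface in the region where the equation is defined, as in \cite{Tru14}: every mirror with $u(x_0)=z_0$ takes its values in $I_0$.

The first result gives existence with no curvature condition.

\begin{thm}\label{thm:existence}
There is $\alpha=\alpha(n)>0$ with the following property. Assume (I)--(IV). Let $f$ be a probability density with compact support in $\Omega$, and let $\nu\in\Prob(Y)$. Suppose that
\[
f\le\Lambda,\qquad \nu\ge\lambda\LL
\]
for some $\lambda,\Lambda>0$. Then there is a mirror $u\in C^{1,\alpha}_{\rm loc}(\Omega)$ with $u(x_0)=z_0$ that solves \eqref{GJE}. Its $C^{1,\alpha}$ norm on a compact subset of $\Omega$ is bounded in terms of that subset, the objects in (I)--(IV), $\spt f$, $\lambda$ and $\Lambda$.
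\end{thm}

The second result shows that convexity of the target is needed, whatever the type of the surface.

\begin{thm}\label{thm:necessity}
Assume (I) and (II), and suppose that $P(x_0,z_0)$ is not convex for some $(x_0,z_0)\in\Omega\times I$. Let $B\subset\Omega$ be any open ball centered at $x_0$. Then there are a probability density $f\in C_c^\infty(B)$ and a smooth positive probability density $g$ on $Y$ such that no mirror on $B$ with $u(x_0)=z_0$ solves \eqref{GJE} with $\nu=g\LL$.
\end{thm}

Applying Theorem \ref{thm:existence} on small balls, we obtain a complete criterion.

\begin{cor}\label{cor:criterion}
Under (I) and (II), the following are equivalent.
\begin{enumerate}
\item[(a)] $P(x,z)$ is convex for every $x\in\Omega$ and every $z$ in the interior of $I$.
\item[(b)] For every such $(x,z)$ there is an open ball $B$ centered at $x$ on which \eqref{GJE} has a $C^1$ solution with $u(x)=z$, for all probability densities $f\in C_c^\infty(B)$ and all $\nu$ with smooth positive density on $Y$.
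\item[(c)] The same holds with $C^{1,\alpha}_{\rm loc}$ solutions, for all bounded probability densities $f$ with compact support in $B$ and all $\nu\in\Prob(Y)$ bounded below by a positive multiple of $\LL$.
\end{enumerate}
\end{cor}

The third result says that the new solutions can be placed next to the classical one.

\begin{thm}\label{thm:approx}
Under the hypotheses of Theorem \ref{thm:existence}, there are mirrors $u_l\in C^{1,\alpha}_{\rm loc}(\Omega)$ and a $G$-convex function $u$ such that:
\begin{enumerate}
\item[(i)] all the $u_l$, and $u$, solve \eqref{GJE} and equal $z_0$ at $x_0$;
\item[(ii)] $u_l\to u$ locally uniformly, and $T_{u_l}\to T_u$ in measure with respect to $f\,dx$.
\end{enumerate}
\end{thm}

Two further propositions, in Section \ref{sec:necessity}, mark the limits of Theorem \ref{thm:existence}. The exponent cannot exceed $1/n$. Also, a Jacobian equation that is solvable for all smooth data must be generated, so the existence of $H$ cannot be dispensed with.

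\subsection{Overview of the rest of the paper.}
Section \ref{sec:examples} contains examples. Section \ref{sec:elements} introduces relaxed mirrors and constructs a first family of them. The oscillations are built in Section \ref{sec:osc} and used in Section \ref{sec:refine} to refine a relaxed mirror. Theorems \ref{thm:existence} and \ref{thm:approx} are proved in Section \ref{sec:existence}, and Theorem \ref{thm:necessity} in Section \ref{sec:necessity}.

\section{Examples}\label{sec:examples}

\subsection{Parallel beam, near-field reflector.}
Vertical rays leave $\Omega\times\{0\}$, are reflected by the graph of $u$, and land on a screen $\{(y,\Phi(y)):y\in Y\}$, where $\Phi$ is smooth. The generating function is $G(x,y,h)=\frac12(h^{-1}-h|x-y|^2)+\Phi(y)$; see \cite[Section 3.2]{GK17}. Writing $w=z-\Phi(y)>0$, we find
\[
H(x,y,z)=\frac1{w+\sqrt{w^2+|x-y|^2}},\qquad p(x,y,z)=H(x,y,z)\,(y-x).
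\]
Thus $P(x,z)$ is the stereographic image of the set of directions in which the screen is seen from $(x,z)$.

Let $\Omega$ be a ball and $Y$ a smooth, uniformly convex body. As $z\to\infty$, the map $y\mapsto2z\,p(x,y,z)$ converges in $C^2$ to $y\mapsto y-x$, uniformly in $x$. Hence (I)--(IV) hold with $I=[z_0-1,z_0+1]$ for all large $z_0$, whatever $\Phi$ is.

\begin{cor}
In this setting, at every sufficiently large height, each bounded beam with compact support in $\Omega$ can be turned into any illumination $\nu\ge\lambda\LL$ of the same total energy by a $C^{1,\alpha}$ mirror.
\end{cor}

By contrast, (G3w) restricts the screen. Here $D_x^2G=-H\,\mathrm{Id}$, so for $n\ge2$ condition (G3w) says that $-H$ is a convex function of the slope $p$. Since $H=\frac1{2z}+\frac{\Phi(y)}{2z^2}+O(z^{-3})$ in $C^2(Y)$, the Hessian of $-H$ with respect to $p$ is $-2D^2\Phi+O(1/z)$. So (G3w) fails at all large heights as soon as $D^2\Phi$ has a positive eigenvalue somewhere. On a saddle-shaped screen the opposite inequality fails as well, so taking envelopes from above does not restore the condition.

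\subsection{Point source reflectors and refractors.}
For a point source, $\Omega$ is a region of the sphere of directions and $Y$ is a region of a hypersurface \cite{KO97,KW10}. The set $P(x,z)$ lies in a cotangent space, and its convexity does not depend on coordinates. Our theorems therefore apply whenever each of the two regions lies in a chart. If $H$ is smooth and $\det D_yp\ne0$ on $\overline\Omega\times\{y_0\}\times I$, then (II) and (III) hold when $Y$ is a small enough ball around $y_0$. No condition on the second fundamental form of the screen is needed.

\subsection{Optimal transport.}
Let $c$ be a $C^2$ cost and take $H=-c(x,y)-z$, so that $p=-D_xc$. Assumption (III) is the $c$-convexity of the target, and $I$ may be as long as we like. The map $T_u$ in Theorem \ref{thm:approx} is then the optimal map. When the Ma--Trudinger--Wang condition fails, it can be discontinuous even for smooth positive data \cite{Loe09}. Nevertheless it is a limit in measure of H\"older continuous maps of the same form $x\mapsto T(x,Du_l(x))$ with exactly the same marginals. Their transport costs converge to the optimal cost.

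\section{Elements of relaxed mirrors}\label{sec:elements}

From here through Section \ref{sec:existence} we assume (I)--(IV). Constants $c,C>0$ depend only on the objects in those assumptions, unless stated otherwise.

\subsection{Basic definitions.}\label{sec:basic}

\begin{lem}\label{lem:basic}
The map $p$ is Lipschitz on $\overline\Omega\times Y\times I$, and $|y-y'|\le C|p(x,y,z)-p(x,y',z)|$. The set $\{(x,z,q):x\in\overline\Omega,\ z\in I,\ q\in P(x,z)\}$ is compact, and $T$ is continuous on it. For $x,x'\in\Omega$ and $z,z'\in I$,
\begin{equation}\label{eq:margin}
B(q,\rho)\subset P(x,z)\quad\Longrightarrow\quad B\bigl(q,\rho-C|x-x'|-C|z-z'|\bigr)\subset P(x',z').
\end{equation}
\end{lem}

\begin{proof}
The map $p$ is $C^1$ near a compact set, hence Lipschitz on it. If the second inequality failed along a sequence, injectivity would force $y$ and $y'$ to have the same limit along a subsequence, contradicting $\det D_yp\neq0$. The statements about $T$ follow. Finally, the support functions of the convex sets $P(x,z)$ and $P(x',z')$ differ by at most $C|x-x'|+C|z-z'|$ on unit vectors. This gives \eqref{eq:margin}.
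\end{proof}

Only \eqref{eq:margin} uses (III). A \emph{dyadic cube} is a set $x_0+2^{-m}(j+[0,1)^n)$ with $j\in\Z^n$. Fix a finite union $\Omega_1$ of dyadic cubes of one size such that
\[
\spt f\subset\Omega_1,\qquad \overline{\Omega_1}\subset\Omega .
\]

A relaxed mirror sends the ray $x$ to a probability distribution $\kappa_x$, whose mean slope is the actual slope.

\begin{DEF}\label{def:relaxed}
A \emph{relaxed mirror with parameters $(r,L)$} is a pair $(u,\kappa)$. Here $u\in C^2(\Omega)$ is a mirror with $u(x_0)=z_0$, and $(\kappa_x)_{x\in\Omega_1}$ is a Borel family in $\Prob(Y)$. We require, for every $x\in\Omega_1$,
\begin{align}
&Du(x)=\int p(x,y,u(x))\,d\kappa_x(y),\tag{R1}\label{R1}\\
&|p(x,y,u(x))-Du(x)|\le r\quad\text{for all }y\in\spt\kappa_x,\tag{R2}\label{R2}\\
&|D^2u(x)|\le L,\qquad B(Du(x),1/L)\subset P(x,u(x)).\tag{R3}\label{R3}
\end{align}
A \emph{continuous family} with parameters $(r,L)$ consists of such pairs $(u^\mu,\kappa^\mu)$, indexed by $\mu\in\Prob(Y)$, for which $\mu\mapsto u^\mu\in C^1(\overline{\Omega_1})$ is continuous and $\mu\mapsto\kappa^\mu_x$ is continuous for each $x\in\Omega_1$.
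\end{DEF}

\subsection{The initial family.}

\begin{prop}\label{prop:initial}
Let $\varepsilon,\delta\in(0,1)$. There is a continuous family $(u^\mu,\kappa^\mu)$ with parameters $(2K_0,L_0)$, where $L_0$ depends on $\varepsilon$ and $\delta$, with the following properties. The bound $|D^2u^\mu|\le L_0$ holds on all of $\Omega$, the measures $\kappa_x^\mu$ are defined for all $x\in\Omega$, and
\begin{equation}\label{eq:initial}
\kappa^\mu_x\le A(\mu+\delta\LL),\qquad A=Ce^{C/\varepsilon}\ge1 .
\end{equation}
Moreover, for $x,x'\in\Omega$ and $s>0$,
\begin{equation}\label{eq:tail}
\kappa_x^\mu\bigl\{y:\ H(x',y,u^\mu(x'))>H(x,y,u^\mu(x))+s\bigr\}\le Ce^{-s/\varepsilon}.
\end{equation}
\end{prop}

\begin{proof}
Put $m=(1-\delta)\mu+\delta\LL/|Y|$ and
\[
F(x,z)=\int\exp\Bigl(\frac{H(x,y,z)-H(x_0,y,z_0)}{\varepsilon}\Bigr)\,dm(y).
\]
Then $F_z<0$ and $F(x_0,z_0)=1$. Let $x(s)$, $0\le s\le\ell$, be a unit speed path in $\Omega$ from $x_0$ to $x$, with $z_0\pm K_0\ell\in I$. Such a path exists by (IV). We have
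\[
\frac{d}{ds}H(x(s),y,z_0\pm K_0s)=H_z\cdot(\pm K_0-p\cdot\dot x),
\]
which is nonpositive for the upper sign and nonnegative for the lower. Hence
\[
F(x,z_0+K_0\ell)\le1\le F(x,z_0-K_0\ell).
\]
So there is a unique $u(x)$ in the interior of $I$ with $F(x,u(x))=1$, and $u(x_0)=z_0$. By the implicit function theorem $u\in C^2(\Omega)$, with bounds depending on $\varepsilon$ but not on $\mu$.

Define probability measures
\[
\gamma_x=\exp\Bigl(\frac{H(x,\cdot,u(x))-H(x_0,\cdot,z_0)}{\varepsilon}\Bigr)m,
\qquad
\kappa_x=\frac{|H_z(x,\cdot,u(x))|\,\gamma_x}{\int|H_z(x,\cdot,u(x))|\,d\gamma_x}.
\]
Differentiating $F(x,u(x))=1$ gives $\int H_z\,(Du-p)\,d\gamma_x=0$, which is \eqref{R1}. By (III), $u$ is a mirror, and \eqref{R2} holds with $r=2K_0$. Also
\[
\kappa_x\le C\gamma_x,\qquad ce^{-C/\varepsilon}m\le\kappa_x\le Ce^{C/\varepsilon}m,
\]
which gives \eqref{eq:initial}.

Write $P=P(x,u(x))$. The function $q\mapsto\dist(q,\R^n\setminus P)$ is concave on $P$. It is at least $c$ at the points $p(x,y,u(x))$ with $y$ in a fixed small ball in the interior of $Y$. By Jensen's inequality,
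\[
\dist(Du(x),\R^n\setminus P)\ge c\,\delta e^{-C/\varepsilon}.
\]
This proves \eqref{R3} for $L_0$ large.

If $\mu$ converges weakly, then $F$ and its first derivatives converge uniformly, so the family is continuous. Finally,
\[
\int\exp\Bigl(\frac{H(x',y,u(x'))-H(x,y,u(x))}{\varepsilon}\Bigr)\,d\gamma_x(y)=\gamma_{x'}(Y)=1,
\]
and \eqref{eq:tail} follows from Markov's inequality.
\end{proof}

\section{Oscillations with a prescribed distribution of gradients}\label{sec:osc}

Let $Q=(0,1)^n$. In this section constants depend only on $n$. The first lemma is the usual laminate construction. What matters for us is that the bound on second derivatives is polynomial.

\begin{lem}\label{lem:simplex}
Let $N\ge1$ and $0<\eta\le\frac12$. Let $a_1,\dots,a_\ell\in B(0,N)$ be affinely independent, and let $\theta_i>0$ satisfy $\sum\theta_i=1$ and $\sum\theta_ia_i=0$. Then there is $w\in C_c^\infty(Q)$ such that
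\[
\dist\bigl(Dw,\conv\{a_1,\dots,a_\ell\}\bigr)\le\ell\eta,\qquad
|\{Dw=a_i\}|\ge\theta_i-\ell\eta,\qquad
|D^2w|\le(N/\eta)^{C}.
\]
\end{lem}

\begin{proof}
We use induction on $\ell\le n+1$. For $\ell=1$ take $w=0$. For $\ell\ge2$ put
\[
\theta=\theta_\ell,\qquad b=\frac1{1-\theta}\sum_{i<\ell}\theta_ia_i,\qquad \xi=a_\ell-b\neq0,\qquad e=\frac{\xi}{|\xi|}.
\]
Then $a_\ell=(1-\theta)\xi$ and $b=-\theta\xi$.

Let $\eta'=\eta/(10n)$. Take the $1$-periodic function equal to $1-\theta$ on $(0,\theta)$ and to $-\theta$ on $(\theta,1)$, and mollify it with a kernel supported in $[-\eta',\eta']$. The result has mean zero, so it equals $\psi'$ for a periodic function $\psi$ with $|\psi|\le1$ and $|\psi''|\le C/\eta$. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$, $\zeta=1$ on $[\eta',1-\eta']^n$, and $|D^k\zeta|\le C\eta^{-k}$ for $k=1,2$. For $\omega=C'N/\eta^2$, with $C'$ large, set
\[
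w_1(x)=\frac{|\xi|}{\omega}\,\zeta(x)\,\psi(\omega\,e\cdot x),
\qquad
Dw_1=\zeta\psi'\,\xi+\frac{|\xi|}{\omega}\,\psi\,D\zeta .
\]
The first term of $Dw_1$ lies on the segment $[b,a_\ell]$, and the second has length at most $\eta$. Also $|D^2w_1|\le(N/\eta)^C$.

Some component of $e$ has modulus at least $n^{-1/2}$. Integrating first in that variable, we see that for any interval $J\subset[0,1]$,
\[
|\{x\in Q:\omega\,e\cdot x\in J+\Z\}|\ge|J|-\sqrt n/\omega .
\]
It follows that $|\{Dw_1=a_\ell\}|\ge\theta-\eta$. It also follows that the set
\[
S=\bigl\{x\in[2\eta',1-2\eta']^n:\ \omega\,e\cdot x\in[\theta+2\eta',1-2\eta']+\Z\bigr\}
\]
has measure at least $1-\theta-\eta$.

Divide $Q$ into equal cubes of diameter between $c\eta'/\omega$ and $\eta'/\omega$. On each cube that meets $S$ we have $Dw_1=b$. Let $w'$ be given by the induction hypothesis for the points $a_i-b$ and the weights $\theta_i/(1-\theta)$, $i<\ell$. On each cube meeting $S$, add to $w_1$ a translated copy of $w'$, rescaled so that its gradient is unchanged. Call the result $w$.

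The first and third assertions are clear, and so is the second for $i=\ell$. For $i<\ell$,
\[
|\{Dw=a_i\}|\ge(1-\theta-\eta)_+\Bigl(\frac{\theta_i}{1-\theta}-(\ell-1)\eta\Bigr)_+\ge\theta_i-\ell\eta .\qedhere
\]
\end{proof}

We next allow arbitrary distributions on a lattice and make the construction continuous. We use the hat function $\varphi(t)=\prod_{k=1}^n(1-|t_k|)_+$. It vanishes at the nonzero points of $\Z^n$, and it satisfies
\begin{equation}\label{eq:hat}
\sum_{j\in\Z^n}\varphi(t-j)=1,\qquad \sum_{j\in\Z^n}j\,\varphi(t-j)=t .
\end{equation}
Let $\Theta_N$ be the set of probability vectors $\vartheta=(\vartheta_j)_{j\in\Z^n}$ that are supported in $[-N,N]^n$ and satisfy $\sum_j j\,\vartheta_j=0$.

\begin{prop}\label{prop:osc}
Let $N\ge1$ and $0<\eta\le\frac12$. There is a map $\vartheta\mapsto w_\vartheta$ from $\Theta_N$ to $C_c^\infty(Q)$, continuous in the $C^2$ norm, such that
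\begin{gather}
\dist(Dw_\vartheta,\conv\spt\vartheta)\le1,\qquad |D^2w_\vartheta|\le(N/\eta)^{C},\label{eq:osc1}\\
\int_Q\varphi(Dw_\vartheta-j)\,dx\le\vartheta_j+\eta\qquad\text{for all }j\in\Z^n.\label{eq:osc2}
\end{gather}
\end{prop}

\begin{proof}
The set $\Theta_N$ is a convex polytope. An extreme point $v$ has affinely independent support, since an affine dependence could be both added to $v$ and subtracted from it. In particular $v$ is determined by its support, so the number $V$ of extreme points is at most $(3N+1)^{n(n+1)}$. For each $v$, let $w^v$ be given by Lemma \ref{lem:simplex} with $\eta$ replaced by $\eta_1=\eta/(2(n+1)^2)$.

Triangulate $\Theta_N$. Write each vertex of the triangulation as a convex combination of extreme points, and interpolate affinely. This gives continuous functions $c_v\ge0$ on $\Theta_N$ with
\[
\sum_vc_v(\vartheta)=1,\qquad \vartheta=\sum_vc_v(\vartheta)\,v .
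\]
If $c_v(\vartheta)>0$, then $\spt v\subset\spt\vartheta$.

Let $K=\lceil4V/\eta\rceil$, and divide $Q$ into cubes $Q_1,\dots,Q_{K^n}$ of side $1/K$, with lower corners $x_k$. Order the extreme points, and cut $[0,K^n]$ into consecutive intervals $J_v$ of lengths $K^nc_v(\vartheta)$. Define
\[
w_\vartheta(x)=\frac1K\sum_v\bigl|J_v\cap[k-1,k]\bigr|\;w^v(K(x-x_k))\qquad\text{for }x\in Q_k .
\]
This is continuous in $\vartheta$. On each $Q_k$ the gradient is a convex combination of gradients $Dw^v$ with $c_v(\vartheta)>0$, so \eqref{eq:osc1} holds.

The number of indices $k$ with $[k-1,k]\subset J_v$ lies between $K^nc_v-2$ and $K^nc_v$. On the corresponding cubes, $w_\vartheta$ is a rescaled copy of $w^v$. Each $v$ has at most $n+1$ points in its support. Therefore the sets $E_j=\{Dw_\vartheta=j\}$ satisfy
\[
\sum_j(\vartheta_j-|E_j|)_+\le2VK^{-n}+(n+1)^2\eta_1\le\eta .
\]
Since $\varphi(Dw_\vartheta-j)=0$ on $E_i$ for $i\ne j$, the integral in \eqref{eq:osc2} is at most $1-\sum_{i\neq j}|E_i|\le\vartheta_j+\eta$.
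\end{proof}

\section{The refinement step}\label{sec:refine}

The next proposition reduces the spread of a relaxed mirror from $r$ to $\tau$. The cost in second derivatives is a fixed power of $1/\tau$, and the mass that is misplaced has density at most $\tau$.

\begin{prop}\label{prop:refine}
There are $C_0=C_0(n)\ge2$, a number $\tau_0\in(0,\frac12]$ depending on the objects in (I)--(IV) and on $\Omega_1$, and a nondecreasing function $\sigma(\tau)\le\tau$ whose values are powers of $2$, with the following property.

Let $(u^\mu,\kappa^\mu)$ be a continuous family with parameters $(r,L)$, and let $0<\tau\le\min\{\tau_0,r,1/L\}$. Then $\Omega_1$ is a union of dyadic cubes of side $\sigma(\tau)$, and there is a continuous family $(\tilde u^\mu,\tilde\kappa^\mu)$ with parameters $(\tau,\tau^{-C_0})$ such that
\begin{equation}\label{eq:refine1}
\tilde u^\mu-u^\mu\in C_c^\infty(\operatorname{int}\Omega_1),\qquad
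|\tilde u^\mu-u^\mu|\le\tau,\qquad |D\tilde u^\mu-Du^\mu|\le3r .
\end{equation}
Moreover, for every dyadic cube $R\subset\Omega_1$ of side at least $\sigma(\tau)$,
\begin{equation}\label{eq:refine2}
\int_R\tilde\kappa^\mu_x\,dx\le\int_R\kappa^\mu_x\,dx+\tau|R|\,\LL .
\end{equation}
\end{prop}

\begin{proof}
Define, in this order,
\begin{equation}\label{eq:parameters}
s=\tau^{3n+2},\qquad \rho=\tau^{3n+6},\qquad t=\rho^n\tau^2,\qquad h=t\rho\tau,\qquad \eta=h^n\tau^2 .
\end{equation}
Let $\sigma=\sigma(\tau)$ be the power of $2$ in $(h\tau/2,\,h\tau]$. We take $\tau_0$ small enough that $\Omega_1$ is a union of dyadic cubes of side $\sigma$, and that each constant $C$ below satisfies $C\tau\le1$. We drop the index $\mu$ until Step 6, and work separately in each dyadic cube $R\subset\Omega_1$ of side $\sigma$.

Let $x_R$ be the lower corner of $R$, and put
\[
q(y)=p(x_R,y,u(x_R)),\qquad P=q(Y),\qquad k=q_\#\Bigl(\frac1{|R|}\int_R\kappa_x\,dx\Bigr).
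\]
Thus $k$ is a probability measure on the convex set $P$. Let $b$ be its barycenter. For $x\in R$ we have
\[
|p(x,\cdot,u(x))-q|\le C\sigma,\qquad |Du(x)-Du(x_R)|\le CL\sigma\le Ch .
\]
Hence \eqref{R1}--\eqref{R3} give
\begin{equation}\label{eq:frozen}
|Du-b|\le Ch\ \text{ on }R,\qquad \spt k\subset B(b,2r),\qquad B(b,\tau/2)\subset P .
\end{equation}
We write $\LL_P$ for Lebesgue measure on $P$.

\medskip
\noindent\emph{Step 1: cutting $k$ into pieces and moving them inward.} For $i\in\Z^n$ let
\[
k_i=\varphi(\tau^{-2}\,\cdot\,-i)\,k ,
\]
so that $\sum_ik_i=k$. Let $\theta_i$ be the mass of $k_i$, and discard the indices with $\theta_i=0$. Let $b_i\in P\cap B(b,2r)$ be the barycenter of $k_i/\theta_i$. Then $\spt k_i\subset B(b_i,C\tau^2)$ and $\sum\theta_ib_i=b$.

The points $b_i$ may lie on $\partial P$, so we modify the pieces. Put
\[
c_i=(1-\tau^2)b_i+\tau^2b,\qquad k_i'=(1-s)k_i+s\,\theta_i\,U(c_i,\tau^3/2).
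\]
By convexity and \eqref{eq:frozen}, $B(c_i,\tau^3/2)\subset P$. The measure $k_i'$ has mass $\theta_i$, and $k_i'/\theta_i$ has barycenter
\[
b_i'=(1-s\tau^2)b_i+s\tau^2b .
\]
We still have $\sum\theta_ib_i'=b$ and $\spt k_i'\subset P\cap B(b_i',C\tau^2)$. Since $s\tau^{-3n}=\tau^2$,
\begin{equation}\label{eq:spill1}
\sum_ik_i'\le k+C\tau^2\LL_P .
\end{equation}
All the $b_i'$ belong to the convex set
\[
P'=B(b,2r)\cap\bigl((1-s\tau^2)P+s\tau^2b\bigr).
\]
Because $s\tau^3/2\ge10\rho$, convexity and \eqref{eq:frozen} give
\begin{equation}\label{eq:room}
B(a,10\rho)\subset P\qquad\text{for all }a\in P'.
\end{equation}

\medskip
\noindent\emph{Step 2: rounding to a lattice.} For $j\in\Z^n$ let $a_j=b+hj$, and set
\[
\vartheta_j=\sum_i\theta_i\,\varphi\Bigl(\frac{b_i'-a_j}{h}\Bigr),\qquad
m_j=\sum_i\varphi\Bigl(\frac{b_i'-a_j}{h}\Bigr)k_i',\qquad
\ell_j=\frac{m_j+\eta\,U(a_j,\rho)}{\vartheta_j+\eta}.
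\]
By \eqref{eq:hat}, we have $\sum_jm_j=\sum_ik_i'$ and $\vartheta\in\Theta_N$ with $N=\lceil1/(h\tau)\rceil$. Each $\ell_j$ is a probability measure supported in $B(a_j,C\tau^2)$, and its barycenter is within $\sqrt n\,h$ of $a_j$.

Let $\mathcal J=\{j:\dist(a_j,P')\le\rho\}$. For $j\in\mathcal J$, the measure $\ell_j$ is supported in $P$, by \eqref{eq:room}. Any point lies in at most $C(\rho/h)^n$ of the balls $B(a_j,\rho)$. Together with \eqref{eq:spill1}, this gives
\begin{equation}\label{eq:spill2}
\sum_{j\in\mathcal J}(\vartheta_j+\eta)\,\ell_j\le\sum_ik_i'+C\eta h^{-n}\LL_P\le k+C\tau^2\LL_P .
\end{equation}

\medskip
\noindent\emph{Step 3: the new mirror.} Let $w=w_\vartheta$ be given by Proposition \ref{prop:osc} for these $N$ and $\eta$, extended by zero outside $Q$. For $x\in R$ define
\[
\tilde u(x)=u(x)+h\sigma\,w\Bigl(\frac{x-x_R}{\sigma}\Bigr),\qquad
\xi(x)=b+h\,Dw\Bigl(\frac{x-x_R}{\sigma}\Bigr).
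\]
Outside $\Omega_1$ put $\tilde u=u$. If $\vartheta_j>0$, then $\dist(a_j,P')\le\sqrt n\,h$. So \eqref{eq:osc1} and \eqref{eq:frozen} imply
\begin{equation}\label{eq:xi}
\dist(\xi(x),P')\le Ch,\qquad |D\tilde u(x)-\xi(x)|\le Ch .
\end{equation}
Consequently
\[
|D\tilde u-Du|=|\xi-b|\le\min\{3r,C\},\qquad |\tilde u-u|\le C\sigma .
\]
This proves \eqref{eq:refine1}. The perturbation vanishes near the faces of the cubes, so $\tilde u(x_0)=z_0$. Since $u$ takes values in $I_0$, the function $\tilde u$ takes values in $I$ if $\tau_0$ is small.

Put $\tilde q_x(y)=p(x,y,\tilde u(x))$. Then $|\tilde q_x-q|\le C\sigma$ on $Y$. From \eqref{eq:room}, \eqref{eq:xi} and \eqref{eq:margin} we obtain
\begin{equation}\label{eq:newroom}
B(D\tilde u(x),2\rho)\subset P(x,\tilde u(x)).
\end{equation}
In particular $\tilde u$ is a mirror. Moreover,
\[
|D^2\tilde u|\le\tau^{-1}+h\sigma^{-1}(N/\eta)^{C(n)} .
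\]
All the quantities in \eqref{eq:parameters} are powers of $\tau$ with exponents depending only on $n$. Hence \eqref{R3} holds with $L=\tau^{-C_0}$, for a suitable $C_0=C_0(n)$.

\medskip
\noindent\emph{Step 4: the new measures, up to a small error.} For $x\in R$ define
\[
\hat k_x=\sum_j\varphi\Bigl(\frac{\xi(x)-a_j}{h}\Bigr)\ell_j,\qquad
\hat\kappa_x=(q^{-1})_\#\hat k_x .
\]
By \eqref{eq:xi}, only indices $j\in\mathcal J$ occur in the sum. So $\hat k_x$ is a probability measure supported in $P\cap B(\xi(x),C\tau^2)$, and $\hat\kappa_x$ is well defined. By \eqref{eq:hat}, the barycenter of $\hat k_x$ is within $\sqrt n\,h$ of $\xi(x)$. By \eqref{eq:osc2} and \eqref{eq:spill2},
\[
\frac1{|R|}\int_R\hat k_x\,dx\le\sum_{j\in\mathcal J}(\vartheta_j+\eta)\,\ell_j\le k+C\tau^2\LL_P .
\]
Since $q$ is Lipschitz, $(q^{-1})_\#\LL_P\le C\LL$. Therefore
\begin{equation}\label{eq:spill3}
\int_R\hat\kappa_x\,dx\le\int_R\kappa_x\,dx+C\tau^2|R|\,\LL .
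\end{equation}
The mean slope $\beta(x)=\int\tilde q_x\,d\hat\kappa_x$ satisfies $|\beta(x)-D\tilde u(x)|\le Ch$.

\medskip
\noindent\emph{Step 5: restoring the barycenter.} Set
\[
e(x)=D\tilde u(x)+\frac{1-t}{t}\bigl(D\tilde u(x)-\beta(x)\bigr).
\]
Then $|e(x)-D\tilde u(x)|\le Ch/t=C\rho\tau\le\rho$. By \eqref{eq:newroom}, the ball $B(e(x),\rho)$ lies in $\tilde q_x(Y)$. So we may define
\[
\tilde\kappa_x=(1-t)\,\hat\kappa_x+t\,(\tilde q_x^{-1})_\#U(e(x),\rho).
\]
Since $(1-t)\beta+te=D\tilde u$, condition \eqref{R1} holds exactly. On $\spt\tilde\kappa_x$ we have $|\tilde q_x-D\tilde u(x)|\le C\tau^2\le\tau$, which is \eqref{R2}.

The last term in $\tilde\kappa_x$ is at most $Ct\rho^{-n}\LL=C\tau^2\LL$. With \eqref{eq:spill3}, this proves \eqref{eq:refine2} for cubes of side $\sigma$. Larger dyadic cubes are unions of these.

\medskip
\noindent\emph{Step 6: continuity in $\mu$.} The cubes and the numbers in \eqref{eq:parameters} do not depend on $\mu$. By dominated convergence, $k$ depends continuously on $\mu$, and so do $b$, $k_i$ and $\theta_i$. The points $b_i$, $c_i$ and $b_i'$ are continuous where $\theta_i>0$. They enter $\vartheta_j$ and $m_j$ only through terms of mass at most $\theta_i$, so $\vartheta_j$ and $m_j$ are continuous everywhere. The measures $\ell_j$ are continuous because $\eta>0$.

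By Proposition \ref{prop:osc}, the function $\tilde u\in C^1(\overline{\Omega_1})$ is continuous in $\mu$. Then so are $\xi(x)$ and $\hat k_x$, for each fixed $x$. Finally, $q^{-1}$ and $\tilde q_x^{-1}$ are restrictions of $T$, which is continuous on a compact set by Lemma \ref{lem:basic}. Hence $\hat\kappa_x$, $e(x)$ and $\tilde\kappa_x$ are continuous in $\mu$. The same formulas show that $\tilde\kappa_x$ is Borel in $x$.
\end{proof}

\section{Existence and approximation}\label{sec:existence}

\subsection{A universal family of mirrors.}
We now iterate the refinement step. Fix
\[
\alpha=\frac1{2+C_0^2}.
\]

\begin{prop}\label{prop:family}
Let $(u_0^\mu,\kappa^{0,\mu})$ be the family in Proposition \ref{prop:initial}, and let $\tau_1\le\min\{\tau_0,2K_0,1/L_0\}$. There are mirrors $u^\mu$, with $u^\mu(x_0)=z_0$, that have the following properties.
\begin{enumerate}
\item[(i)] The functions $u^\mu-u_0^\mu$ are supported in $\overline{\Omega_1}$ and bounded in $C^{1,\alpha}(\R^n)$, uniformly in $\mu$. Also $|u^\mu-u^\mu_0|\le2\tau_1$.
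\item[(ii)] The map $\mu\mapsto u^\mu\in C^1(\overline{\Omega_1})$ is continuous.
\item[(iii)] For every dyadic cube $R\subset\Omega_1$ of side $\sigma(\tau_1)$,
\begin{equation}\label{eq:family}
(T_{u^\mu})_\#(\mathbf 1_R\,dx)\le\int_R\kappa^{0,\mu}_x\,dx+2\tau_1|R|\,\LL .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Set $\tau_{j+1}=\tau_j^{C_0}$, so that $\sum_j\tau_j\le2\tau_1$. Apply Proposition \ref{prop:refine} with $\tau=\tau_1,\tau_2,\dots$ in turn. This gives continuous families $(u_j,\kappa^j)$ with parameters $(\tau_j,\tau_j^{-C_0})$. At each stage the next application is allowed, because $\tau_{j+1}$ is at most $\tau_j$ and equals the reciprocal of the second parameter.

For $j\ge1$, the function $v_j=u_{j+1}-u_j\in C_c^\infty(\R^n)$ satisfies
\[
|v_j|\le\tau_{j+1},\qquad |Dv_j|\le3\tau_j,\qquad |D^2v_j|\le2\tau_j^{-C_0^2}.
\]
By interpolation,
\[
[Dv_j]_{C^\alpha}\le C\tau_j^{1-\alpha(1+C_0^2)}=C\tau_j^{\alpha},
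\]
and this is summable. The first increment $u_1-u_0$ is bounded in $C^2$, uniformly in $\mu$. Hence $u_j$ converges in $C^1$, uniformly in $\mu$, to a function $u^\mu$ that satisfies (i) and (ii). By Lemma \ref{lem:basic}, $u^\mu$ is a mirror.

By \eqref{R2} and Lemma \ref{lem:basic}, the support of $\kappa_x^j$ lies within distance $C\tau_j$ of $T_{u_j}(x)$. Also $T_{u_j}\to T_{u^\mu}$ uniformly on $\Omega_1$. Therefore
\[
\int_R\kappa^j_x\,dx\longrightarrow(T_{u^\mu})_\#(\mathbf 1_R\,dx)\qquad\text{weakly}.
\]
Summing \eqref{eq:refine2} over the stages gives \eqref{eq:family}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}.}
Fix any $\varepsilon\in(0,1)$, and let $A$ be as in \eqref{eq:initial}. Choose $\delta$, and then $\tau_1$, so small that Proposition \ref{prop:family} applies and
\[
\Lambda|\Omega_1|\,(A\delta+2\tau_1)\le\lambda .
\]
Put $M=\Lambda|\Omega_1|A$ and $\nu_\mu=(T_{u^\mu})_\#(f\,dx)$. Sum \eqref{eq:family} over the cubes, and use $f\le\Lambda\mathbf 1_{\Omega_1}$ and \eqref{eq:initial}. This gives
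\[
\nu_\mu\le M\mu+\lambda\LL\le M\mu+\nu .
\]
So the measure
\[
\Psi(\mu)=\mu+\frac{\nu-\nu_\mu}{M}
\]
is nonnegative. It has mass one, because $\nu$ and $\nu_\mu$ both do.

By Proposition \ref{prop:family}(ii) and the continuity of $T$, the map $\Psi:\Prob(Y)\to\Prob(Y)$ is continuous. The set $\Prob(Y)$ is convex and compact. By the Schauder--Tychonoff theorem, $\Psi$ has a fixed point $\mu$. For this $\mu$ we have $\nu_\mu=\nu$, so $u=u^\mu$ solves \eqref{GJE}. The estimate follows from Proposition \ref{prop:family}(i) and the $C^2$ bound on $u_0^\mu$. \qed

\subsection{Proof of Theorem \ref{thm:approx}.}
For $l\ge2$, carry out the preceding proof with $\varepsilon=1/l$ and $\tau_1\le1/l$. Let $u_l$ be the resulting solution. Let $(u^0_l,\kappa^{l})$ be the member of the initial family that corresponds to the fixed point. Define measures on $\overline{\Omega_1}\times Y$ by
\[
\pi_l=(\mathrm{id},T_{u_l})_\#(f\,dx),\qquad \pi_l^0=\mathbf 1_{\Omega_1}(x)\,dx\;d\kappa_x^{l}(y).
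\]
We have $|Du_l|\le K_0$ and $|u_l-u_l^0|\le2/l$. Passing to a subsequence, we may assume that $u_l$ and $u_l^0$ converge locally uniformly to a function $u$, and that $\pi_l\to\pi$ and $\pi_l^0\to\pi^0$ weakly. The marginals of $\pi$ are $f\,dx$ and $\nu$. The cubes in \eqref{eq:family} have side at most $1/l$, so that inequality gives $\pi\le\Lambda\pi^0$.

Fix $x'\in\Omega$ and $s>0$. By \eqref{eq:tail}, the open set
\[
\{(x,y):H(x',y,u(x'))>H(x,y,u(x))+2s\}
\]
has $\pi_l^0$-measure at most $Ce^{-ls}$ for large $l$. Hence its $\pi^0$-measure is zero. It follows that \eqref{eq:support} holds at every $(x,y)\in\spt\pi$. For a fixed $x\in\Omega$, the same argument applies to any weak limit point of $\kappa_x^{l}$, and it gives a $y$ satisfying \eqref{eq:support}. Thus $u$ is $G$-convex.

If $(x,y)\in\spt\pi$ and $u$ is differentiable at $x$, then $y=T_u(x)$. So $\pi=(\mathrm{id},T_u)_\#(f\,dx)$, and $u$ solves \eqref{GJE}.

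It remains to prove that the ray maps converge. For any continuous $S:\overline{\Omega_1}\to\R^n$, weak convergence of $\pi_l$ gives
\[
\int|T_{u_l}-S|\,f\,dx\longrightarrow\int|T_u-S|\,f\,dx .
\]
Taking $S$ close to $T_u$ in $L^1(f\,dx)$ shows that $T_{u_l}\to T_u$ in $L^1(f\,dx)$. \qed

\section{Necessity of the hypotheses}\label{sec:necessity}

\subsection{Proof of Theorem \ref{thm:necessity}.}
Choose $y_1,y_2\in Y$ and $\theta\in(0,1)$ such that, with $p_i=p(x_0,y_i,z_0)$,
\[
q:=(1-\theta)p_1+\theta p_2\notin P(x_0,z_0).
\]
Let $D$ be the open unit ball. Let $\chi$ be a smooth probability density that is positive on $D$ and zero outside it, and put $f_l(x)=l^n\chi(l(x-x_0))$. Since $Y$ is the closure of its interior, there are smooth positive probability densities $g_l$ on $Y$ with
\[
g_l\LL\longrightarrow(1-\theta)\delta_{y_1}+\theta\delta_{y_2}.
\]
Suppose that for every large $l$ there is a mirror $u_l$ on $B$, with $u_l(x_0)=z_0$, that solves \eqref{GJE} for the data $f_l$ and $g_l$. We derive a contradiction.

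The functions
\[
v_l(\xi)=l\bigl(u_l(x_0+\xi/l)-z_0\bigr)-q\cdot\xi
\]
are $C^1$ and uniformly Lipschitz on $D$. Along a subsequence they converge uniformly to a function $v$. We have
\[
Dv_l(\xi)=p\bigl(x_0,T_{u_l}(x_0+\xi/l),z_0\bigr)-q+O(1/l).
\]
So the distribution of $Dv_l$ under $\chi\,d\xi$ converges to $(1-\theta)\delta_{p_1-q}+\theta\delta_{p_2-q}$. This measure has mean zero, and it is supported on the line spanned by $e=(p_2-p_1)/|p_2-p_1|$.

It follows that the derivatives of $v$ orthogonal to $e$ vanish. Hence $v(\xi)=\psi(e\cdot\xi)$ for a Lipschitz function $\psi$ on $(-1,1)$, and
\[
\int\psi'(e\cdot\xi)\,\chi(\xi)\,d\xi=0 .
\]
Thus $\psi$ is not strictly monotone, so $v$ has a local extremum at some $\xi_0\in D$.

Suppose it is a minimum; the other case is symmetric. Then $v+|\xi-\xi_0|^2$ has a strict local minimum at $\xi_0$. So $v_l+|\xi-\xi_0|^2$ has a local minimum at points $\xi_l\to\xi_0$, and $Dv_l(\xi_l)\to0$. At $x_l=x_0+\xi_l/l$ we then have
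\[
x_l\to x_0,\qquad u_l(x_l)\to z_0,\qquad Du_l(x_l)\to q .
\]
But $Du_l(x_l)\in P(x_l,u_l(x_l))$. Passing to the limit gives $q\in P(x_0,z_0)$, a contradiction. \qed

\subsection{The equation must be generated.}
The notions of ray map and solution make sense for any slope function $p(x,y,z)$, whether or not it comes from some $H$. Locally, it comes from an $H$ exactly when the Frobenius condition \eqref{eq:frobenius} below holds identically.

\begin{prop}
Let $p$ be any $C^1$ map defined near $\overline\Omega\times Y\times I$ and injective in $y$. Let $f$ be a probability density that is positive on an open ball $B\subset\Omega$ centered at $x_0$ and zero outside $B$. Suppose that for every smooth positive probability density $g$ on $Y$ there is a Lipschitz function $u:B\to I$ with $u(x_0)=z_0$, with $Du\in P(x,u)$ almost everywhere, and with $(T_u)_\#(f\,dx)=g\LL$. Then, for every $y\in Y$,
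\begin{equation}\label{eq:frobenius}
\partial_{x_j}p_i+p_j\,\partial_zp_i=\partial_{x_i}p_j+p_i\,\partial_zp_j\qquad\text{at }(x_0,y,z_0).
\end{equation}
\end{prop}

\begin{proof}
Take $g_l\LL\to\delta_y$, and let $u_l$ be corresponding solutions. They are uniformly Lipschitz, so a subsequence converges uniformly to some $u$. Since $T_{u_l}\to y$ in measure, we get $Du=p(x,y,u)$ almost everywhere in $B$. Hence $u\in C^2(B)$, and \eqref{eq:frobenius} is the symmetry of $D^2u(x_0)$.
\end{proof}

\subsection{The exponent.}
Under the one-sided bounds of Theorem \ref{thm:existence}, the exponent must depend on the dimension.

\begin{prop}
Let $f$ be the uniform density on a closed ball $B$, and let $\nu=\frac12\delta_{y_0}+\frac1{2|Y|}\LL$ with $y_0\in Y$. If $S\in C^{0,\beta}(B;Y)$ satisfies $S_\#(f\,dx)=\nu$, then $\beta\le1/n$.
\end{prop}

\begin{proof}
The closed set $E=S^{-1}(y_0)$ has measure $|B|/2$. By the relative isoperimetric inequality, for small $r$ the set $\{x\in B:0<\dist(x,E)<r\}$ has measure at least $cr$. Its image lies in $B(y_0,Cr^\beta)\setminus\{y_0\}$, which has $\nu$-measure at most $Cr^{n\beta}$. Let $r\to0$.
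\end{proof}

\begin{rem}
Even for continuous positive densities, $C^{1,1}$ solutions cannot be expected when $n\ge2$. Dymond, Kalu\v za and Kopeck\'a \cite{DKK18} show that a generic such density on a cube is not pushed forward by any Lipschitz map to Lebesgue measure on the image. The best exponent for densities bounded above and below, and the best regularity for smooth densities, remain to be determined.
\end{rem}

\begin{thebibliography}{CLL+26}

\bibitem[Caf92]{Caf92} L.~A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem[CLL+26]{CLLLW26} S.~Chen, Q.-R. Li, Y.~Li, J.~Liu and X.~Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem[DF15]{DF15} G.~De Philippis and A.~Figalli, \emph{Partial regularity for optimal transport maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{121} (2015), 81--112.

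\bibitem[DKK18]{DKK18} M.~Dymond, V.~Kalu\v za and E.~Kopeck\'a, \emph{Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant}, Geom. Funct. Anal. \textbf{28} (2018), 589--644.

\bibitem[FKM13]{FKM13} A.~Figalli, Y.-H. Kim and R.~J. McCann, \emph{H\"older continuity and injectivity of optimal maps}, Arch. Ration. Mech. Anal. \textbf{209} (2013), 747--795.

\bibitem[Gro86]{Gro86} M.~Gromov, \emph{Partial differential relations}, Springer, Berlin, 1986.

\bibitem[GK17]{GK17} N.~Guillen and J.~Kitagawa, \emph{Pointwise estimates and regularity in geometric optics and other generated Jacobian equations}, Comm. Pure Appl. Math. \textbf{70} (2017), 1146--1220.

\bibitem[HW26]{HW26} Y.~Hong and F.~Wang, \emph{Boundary $C^{2,\gamma}$ regularity for optimal transport potentials under the A3s MTW condition}, arXiv:2611.24027.

\bibitem[Jha17]{Jha17} Y.~Jhaveri, \emph{Partial regularity of solutions to the second boundary value problem for generated Jacobian equations}, Methods Appl. Anal. \textbf{24} (2017), 445--475.

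\bibitem[KW10]{KW10} A.~Karakhanyan and X.-J. Wang, \emph{On the reflector shape design}, J. Differential Geom. \textbf{84} (2010), 561--610.

\bibitem[KP91]{KP91} D.~Kinderlehrer and P.~Pedregal, \emph{Characterizations of Young measures generated by gradients}, Arch. Ration. Mech. Anal. \textbf{115} (1991), 329--365.

\bibitem[KO97]{KO97} S.~A. Kochengin and V.~I. Oliker, \emph{Determination of reflector surfaces from near-field scattering data}, Inverse Problems \textbf{13} (1997), 363--373.

\bibitem[L\'eo14]{Leo14} C.~L\'eonard, \emph{A survey of the Schr\"odinger problem and some of its connections with optimal transport}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1533--1574.

\bibitem[LP17]{LP17} M.~Lewicka and M.~R. Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE \textbf{10} (2017), 695--727.

\bibitem[Liu09]{Liu09} J.~Liu, \emph{H\"older regularity of optimal mappings in optimal transportation}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 435--451.

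\bibitem[Loe09]{Loe09} G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem[MTW05]{MTW05} X.-N. Ma, N.~S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

\bibitem[M\v S03]{MS03} S.~M\"uller and V.~\v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2) \textbf{157} (2003), 715--742.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Uniform bi-H\"older transport from weak MTW}, preprint, 2026, github.com/openai/math.

\bibitem[Ran23]{Ran23} C.~Rankin, \emph{Strict $g$-convexity for generated Jacobian equations with applications to global regularity}, SIAM J. Math. Anal. \textbf{55} (2023), 5685--5714.

\bibitem[RY96]{RY96} T.~Rivi\`ere and D.~Ye, \emph{Resolutions of the prescribed volume form equation}, NoDEA Nonlinear Differential Equations Appl. \textbf{3} (1996), 323--369.

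\bibitem[Tru14]{Tru14} N.~S. Trudinger, \emph{On the local theory of prescribed Jacobian equations}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1663--1681.

\end{thebibliography}
\end{document}
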